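\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\numberwithin{equation}{section}
\def\A{\mathbf A}\def\C{\mathbf C}\def\R{\mathbf R}\def\Z{\mathbf Z}
\def\GL{\mathbf{GL}}\def\SL{\mathbf{SL}}\def\GSp{\mathbf{GSp}}\def\Sp{\mathbf{Sp}}
\def\HH{\mathbf H}\def\J{\mathbf J}\def\G{\mathbf G}\def\e{\mathbf e}
\def\cS{\mathcal S}\def\cP{\mathcal P}\def\cH{\mathcal H}\def\cM{\mathcal M}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\simi}{sim}

\title{On Poincar\'e Series and Periods for $\GL_4\times\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cauchi and Gutierrez Terradillos related the generalized Shalika and linear periods of everywhere unramified cusp forms on $\GL_4\times\GL_2$ to central $L$-values of degree $12$ and $20$. We give a short proof of their theorems. The constant terms of one Poincar\'e series on $\GSp_4$ replace the pullback formulae, the Siegel--Weil formulae and the seesaw identities. We also remove two hypotheses from the theorem on linear periods.
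\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Waldspurger's work on toric integrals, one expects the vanishing of a central $L$-value to be governed by a period of automorphic forms. The conjectures of Gan--Gross--Prasad \cite{GGP} make this precise for classical groups, and those of Wan--Zhang \cite{WZ} for several other spherical varieties. Cauchi and Gutierrez Terradillos \cite{CG} recently treated two cases on $\GL_4\times\GL_2$. The purpose of this paper is to prove their theorems more simply.

\subsection{The two periods}
Let $F$ be a number field with adele ring $\A$, and let $\psi$ be a non-trivial character of $F\backslash\A$. Let $\pi$ and $\sigma$ be cuspidal automorphic representations of $\GL_4(\A)$ and $\GL_2(\A)$ with $\omega_\pi\omega_\sigma=1$. Write $n(A)=\left(\begin{smallmatrix}I_2&A\\&I_2\end{smallmatrix}\right)$. The generalized Shalika period and the linear period of $\varphi\in\pi$ and $\Psi\in\sigma$ are
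\begin{align*}
\cS(\varphi,\Psi)&=\int_{\A^\times\backslash[\GL_2]}\int_{[M_2]}\varphi(n(A)\diag(g,g))\,\Psi(g)\,\psi(-\tr A)\,dA\,dg,\\
\cP(\varphi,\Psi)&=\int_{\A^\times\backslash[\GL_2\times\GL_2]}\varphi(\diag(g_1,g_2))\,\Psi(g_2)\,dg_1\,dg_2.
\end{align*}
The first is a Bessel period for $\mathbf{GSpin}_6\times\mathbf{GSpin}_3$, and the second is one of the periods in \cite{WZ}. They are expected to detect the central values of the completed $L$-functions
\[L(s):=L(s,\pi\otimes\sigma,\wedge^2\otimes\mathrm{std}_2)\qquad\text{and}\qquad L_{\rm lin}(s):=L(s)L(s,\pi)L(s,\pi^\vee).\]
Yan \cite{Yan} showed that $\cS\not\equiv0$ implies $L(\frac12)\ne0$. Pollack--Wan--Zydor \cite{PWZ2} drew the same conclusion from $\cP\not\equiv0$, assuming trivial central characters and $L(\frac32)\neq0$. The main contribution of \cite{CG} goes in the opposite direction.

\subsection{Main Theorems}
From now on $\pi$ and $\sigma$ are unramified at every place, including the archimedean ones, and $\omega_\pi\omega_\sigma=1$.

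\begin{thma}[Theorems \ref{direct} and \ref{converse}]\label{A}
We have $L(\frac12)\neq0\iff\cS|_{\pi\otimes\sigma}\not\equiv0$.
\end{thma}

\begin{thma}[\S\ref{sec:linear}]\label{B}
We have $L_{\rm lin}(\frac12)\neq0\iff\cP|_{\pi\otimes\sigma}\not\equiv0$.
\end{thma}

These are Theorems A and B of \cite{CG}, except that the implication $\Leftarrow$ of Theorem \ref{B} is proved there under the two hypotheses of \cite{PWZ2}. We do not revisit the further results of \cite{CG} on $\mathbf{GU}_{2,2}$, on ramified representations, or on the pole at $s=1$.

\subsection{A substitute for the Siegel--Weil formula}
Suppose that $\sigma$ is unitary, with spherical vector $\Psi^\circ$, and let $E(g,s)$ be the Klingen Eisenstein series on $\GSp_4$ built from $\Psi^\circ$. Let $\J\subset\GSp_4$ be the group of pairs $j=(j_1,j_2)\in\GL_2\times\GL_2$ with equal determinants.

\begin{thma}[\S\ref{sec:poincare}]\label{C}
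Let $\varphi$ be a continuous, rapidly decreasing function on $[\GSp_4]$ with central character $\omega_\sigma^{-1}$. If
\[\int_{\A^\times\backslash[\J]}\varphi(jg)\Psi^\circ(j_2)\,dj=0\quad\text{for all }g\in\GSp_4(\A),\]
then $\int_{\A^\times\backslash[\GSp_4]}\varphi(g)E(g,\frac12)\,dg=0$.
\end{thma}

\subsection{Sketch of the proofs of Theorems \ref{A} and \ref{B}}
We keep the first and last steps of the proof of Theorem \ref{A} in \cite{CG}. The first is that the integral of a spherical $\varphi\in\pi$ against $E(g,s)$ represents $L(s)$. The last is that a non-zero $\J$-period forces $\cS\not\equiv0$. Both are proved again below. Our local computation treats all places at once, by Pieri's rule and a change of variables in the spirit of \cite{GLO,OSZ}. It needs neither invariant theory nor Barnes integrals.

Between these steps, \cite{CG} passes to $\GSp_6$ by Garrett's pullback formula and applies two regularized Siegel--Weil formulae. We use Theorem \ref{C} instead. A Poincar\'e series attached to $(\J,\Psi^\circ)$ has the same Klingen constant term as a multiple of $E(g,\frac12)$, and the difference is square integrable. If Theorem \ref{C} failed, these differences would produce an eigenform with the Hecke eigenvalues of $E(g,\frac12)$ and with zero Klingen constant term. Its standard $L$-function would have a double pole, which is impossible. The constant term calculation is dual to the computation of periods of pseudo-Eisenstein series, as in \cite{LO}.

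For the implication $\Leftarrow$ of Theorem \ref{A}, one may quote \cite{Yan}, as \cite{CG} does, and skip \S\ref{sec:converse}. To avoid relying on that work, we give a direct proof there. It is a version without truncation of the residue method of Jacquet--Rallis, as developed in \cite{Ji,PWZ1,PWZ2}. The group of type $D_5$ appears in \cite{PWZ2}, and a $G_2$-period of a Fourier coefficient is used in \cite{PWZ1}.

Theorem \ref{B} follows from Theorem \ref{A} by an argument of Friedberg--Jacquet \cite{FJ}. The identity involved is a form of the period relation in \cite[\S7.8]{CG}, credited there to Gan. The two-variable zeta integral and the orthogonal Eisenstein series of \cite[\S7]{CG} are not needed.

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item We write $[G]=G(F)\backslash G(\A)$. This has volume one if $G$ is unipotent. Haar measures are compatible with the Iwasawa decompositions. The constant term of a function $u$ along a parabolic subgroup $R$ is $u_R$.
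\item We identify $\pi$ and $\sigma$ with their spaces of smooth vectors. The periods are continuous, so their non-vanishing can be tested on $K$-finite vectors. We fix non-zero spherical vectors $\varphi^\circ\in\pi$ and $\Psi^\circ\in\sigma$.
\item The completed zeta function of $F$ is $\zeta_F=\prod_v\zeta_v$. Being generic and unramified, $\pi_v$ and $\sigma_v$ are principal series, induced from $(|\cdot|_v^{\mu_i})_{i\le4}$ and $(|\cdot|_v^{\nu_l})_{l\le2}$. The factor of $L(s)$ at $v$ is $\prod_{i<j}\prod_l\zeta_v(s+\mu_i+\mu_j+\nu_l)$.
\item For a Hecke character $\chi$, the period $\cP_\chi$ is obtained by inserting $\chi(\det g_1/\det g_2)$ in $\cP$. It is entire in $\chi$, by rapid decay. If $\chi=|\cdot|^z$ we write $\cP_z$.
\end{itemize}

\subsection{Unitary normalization}\label{unitary}
Replacing $(\pi,\sigma)$ by $(\pi|\det|^z,\sigma|\det|^{-2z})$ changes neither $L(s)$ nor $\cS$. It turns $\cP$ into $\cP_z$ and $L(\frac12,\pi)$ into $L(z+\frac12,\pi)$. We therefore assume that $\pi$ and $\sigma$ are unitary, and treat all $\cP_z$ in \S\ref{sec:linear}.

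\subsection{The symplectic group}
Let $\HH=\GSp_4$ be the similitude group of $x_1y_4+x_2y_3-x_3y_2-x_4y_1$, with similitude character $\simi$. It acts on row vectors, with basis $e_1,\dots,e_4$. Let $K$ be the standard maximal compact subgroup of $\HH(\A)$. The Siegel parabolic $P$ is the stabilizer of $\langle e_3,e_4\rangle$. The Klingen parabolic $Q=M_QU_Q$ is the stabilizer of $\langle e_4\rangle$, with
\[M_Q=\{\diag(a,r,d):r\in\GL_2,\ ad=\det r\},\qquad\delta_Q=|a/d|^2.\]
An element $(j_1,j_2)\in\J$ acts by $j_1$ on $V_1=\langle e_1,e_4\rangle$ and by $j_2$ on $V_2=\langle e_2,e_3\rangle$. Thus $M_Q\subset\J$, and $\J\cap Q$ is a parabolic subgroup of $\J$ with modulus character $|a/d|$.

\section{The zeta integral}

\subsection{The Klingen Eisenstein series}\label{klingen}
For $u\in U_Q(\A)$ and $k\in K$, put
\[f_s(u\diag(a,r,d)k)=|a/d|^{s+1/2}\Psi^\circ(r),\qquad E(g,s)=\sum_{\gamma\in Q(F)\backslash\HH(F)}f_s(\gamma g).\]
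The point $s=\frac12$ lies on the unitary axis, so $E(g,s)$ is holomorphic there \cite{MW}. Write $f=f_{1/2}$ and $E=E(\cdot,\frac12)$. Since $\Psi^\circ$ is cuspidal, $E_P=0$. The non-trivial Weyl element attached to $Q$ exchanges $a$ and $d$ and fixes $r$, so the intertwining operator sends $f_s$ to a multiple of $f_{1-s}$. Hence $E_Q=c_0f$ for some $c_0\in\C$.

\begin{theorem}[cf.\ {\cite[Theorems C and 4.1]{CG}}]\label{zeta}
There are constants $C\ne0$ and $\Delta>0$ such that
\[Z(s):=\int_{\A^\times\backslash[\HH]}\varphi^\circ(g)E(g,s)\,dg=C\Delta^s\frac{L(s)}{L(2s,\sigma,\mathrm{Ad})}.\]
In particular, $L(s)$ is holomorphic at $\frac12$, and $L(\frac12)\neq0$ if and only if $Z(\frac12)\ne0$.
\end{theorem}

The last assertion holds because $L(s,\sigma,\mathrm{Ad})=L(s,\sigma\times\sigma^\vee)/\zeta_F(s)$ is finite and non-zero at $s=1$.

\subsection{The unfolding}
Let $\iota(r)=\diag(\det r,r,1)$, and let $U_2\subset\GL_2$ be the upper unipotent subgroup. Let $W$ be the Whittaker function of $\varphi^\circ$ for $\psi(u_{12}+u_{23}+u_{34})$, and let $W'$ be that of $\Psi^\circ$ for $\psi^{-1}$.

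Let $U'$ be the unipotent radical of type $(1,2,1)$ in $\GL_4$. Its subgroup $U_Q$ is cut out by $u_{12}+u_{34}=u_{13}-u_{24}=0$. The group $\iota(\GL_2(F))$ is transitive on the non-trivial characters of $[U'/U_Q]$, and the stabilizer of $\psi(u_{12}+u_{34})$ is the mirabolic subgroup. Expand along $U'/U_Q$ and then along $u_{23}$. Both times the trivial character contributes zero by cuspidality, so
\[\int_{[U_Q]}\varphi^\circ(ug)\,du=\sum_{\gamma\in U_2(F)\backslash\GL_2(F)}W(\iota(\gamma)g).\]
Unfolding $E(g,s)$ and inserting this expansion gives
\[Z(s)=\int_{U_2(\A)\backslash\GL_2(\A)}W(\iota(r))W'(r)|\det r|^{s-3/2}dr.\]
For $\mathrm{Re}(s)\gg0$ these steps converge absolutely, by the gauge estimates for $W$.

Write $\psi=\psi^\circ(d\,\cdot)$ with $d\in\A^\times$, where $\psi_v^\circ$ has conductor $\mathcal O_v$ for finite $v$ and is $e^{2\pi i\tr x}$ otherwise. Passing from $\psi$ to $\psi^\circ$ translates $r$ by $\diag(d^2,d)$, which contributes a factor $C\Delta^s$. On the torus, write the spherical $\psi_v^\circ$-Whittaker function with parameter $\mu$ as $\delta^{1/2}w_\mu$. Here $\delta$ is the modulus character of the Borel subgroup, and $w_\mu$ is a function of the absolute values of the entries, which lie in $\Lambda=|F_v^\times|_v$. By the Iwasawa decomposition, the local factor of $Z(s)$ is
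\[\int_{\Lambda^2}w_\mu(x_1x_2,x_1,x_2,1)\,w_{\nu+s}(x_1,x_2)\,dx.\]
Since $\omega_\pi\omega_\sigma=1$, Theorem \ref{zeta} follows from the next result. We write $|\mu|=\sum\mu_i$ and $\zeta=\zeta_v$.

\begin{proposition}\label{local}
For any place $v$, any $\mu\in\C^4$, and $\mathrm{Re}(\nu_1),\mathrm{Re}(\nu_2)\gg0$,
\[\int_{\Lambda^2}w_\mu(x_1x_2,x_1,x_2,1)\,w_\nu(x_1,x_2)\,dx=\frac{\prod_{i<j}\prod_l\zeta(\mu_i+\mu_j+\nu_l)}{\prod_{l\le l'}\zeta(|\mu|+\nu_l+\nu_{l'})}.\]
\end{proposition}

\subsection{Spherical Whittaker functions}
Define a function $\e$, an operation $\oplus$ and a Haar measure on $\Lambda$ as follows:
\[\begin{array}{c|ccc}
v&\e(x)&x\oplus y&\text{measure}\\\hline
\text{finite}&\mathbf 1_{x\le1}&\max(x,y)&\text{counting}\\
\text{real}&\exp(-\pi x^2)&(x^2+y^2)^{1/2}&2\,dx/x\\
\text{complex}&\exp(-2\pi x)&x+y&2\,dx/x.
\end{array}\]
In each case $\oplus$ is homogeneous, $\e(x)\e(y)=\e(x\oplus y)$, and $\int_\Lambda\e(x)x^s=\zeta(s)$. For $a\in\Lambda^n$, and $b$ in $\Lambda^{n-1}$ or $\Lambda^n$, put
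\[k_z(a,b)=\Big(\prod a_i\Big/\prod b_i\Big)^z\prod_i\e(a_i/b_i)\prod_{i<n}\e(b_i/a_{i+1}).\]
For tuples $\mu$ and $\nu$, put $\zeta(\mu;\nu)=\prod_{i,l}\zeta(\mu_i+\nu_l)$. Starting from $w_z(a)=a^z$, we have the branching rule and the Pieri rules
\begin{gather}
w_{(\mu,z)}(a)=\int_{\Lambda^{n-1}}k_z(a,b)w_\mu(b)\,db,\label{branch}\\
\int_{\Lambda^n}k_z(a,b)w_\mu(b)\,db=\zeta(-\mu;z)w_\mu(a),\qquad
\int_{\Lambda^n}k_z(a,b)w_\mu(a)\,da=\zeta(\mu;z)w_\mu(b).\label{pieri}
\end{gather}
The rules \eqref{pieri} hold when the arguments of $\zeta$ have positive real part. They are exchanged by the symmetry $w_\mu(a_n^{-1},\dots,a_1^{-1})=w_{-\mu}(a)$. At finite places $w_\mu$ is a Schur function, by Shintani's formula, and these rules are in \cite[I.5]{Mac}. At archimedean places, see \cite[Appendix A]{IM} for \eqref{branch}, and \cite[\S2.2]{GLO} for both rules in logarithmic coordinates. Applying \eqref{branch} and \eqref{pieri} alternately gives the classical Rankin--Selberg formula (see also \cite[\S4]{GLO})
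\begin{equation}\label{cauchy}
\int_{\Lambda^2}w_\mu(a_1,a_2,1)w_\nu(a_1,a_2)\,da=\zeta(\mu;\nu)\qquad(\mu\in\C^3,\ \nu\in\C^2).
\end{equation}

\subsection{Proof of Proposition \ref{local}}
For real parameters all integrands below are non-negative. For complex parameters they are dominated by the integrands for the real parts. This justifies every interchange of integrals. Both sides of the Proposition are invariant under $(\mu,\nu)\mapsto(\mu-z,\nu+2z)$. So we take $\mu_4=0$, regard $\mu$ as an element of $\C^3$, and put $m=|\mu|$.

\subsubsection*{Step 1: Two applications of Pieri's rule}
Let $z=(z_1,z_2)=\nu+m$. Multiply \eqref{cauchy} by $\zeta(-\mu;z_1)$. Apply the first rule \eqref{pieri} to $w_\mu$, and then the second to $w_\nu$. This gives
\[\zeta(\mu;\nu)\zeta(-\mu;z_1)=\zeta(\nu;z_1)\int_{\Lambda^3}w_\mu(b)w_\nu(b_1,b_2)\e(b_2)\e(1/b_3)b_3^{-z_1}db.\]
Repeat this with $z_2$. Writing $c'=1\oplus c_2$, we have
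\[\e(b_2)\e(1/b_3)k_{z_2}(b,c)=k_{z_2}\big((b_1,b_2),(c_1,c_2/c')\big)\,k_{z_2}\big((1/c_3,1/c'),1/b_3\big).\]
Integrating over $b_1,b_2$ by \eqref{pieri} and over $b_3$ by \eqref{branch}, we obtain
\begin{equation}\label{Y}
\int_{\Lambda^3}w_\mu(c)\,w_\nu(c_1,c_2/c')\,w_z(1/c_3,1/c')\,dc=\frac{\zeta(\mu;\nu)\zeta(-\mu;z)}{\zeta(\nu;z)}.
\end{equation}
The right side, multiplied by $\zeta(m+|\nu|)$, is the right side of the Proposition.

\subsubsection*{Step 2: A change of variables}
By \eqref{branch}, the left side of the Proposition is the integral over $(x_1,x_2,b_1,b_2,b_3,n)\in\Lambda^6$ of
\[w_\mu(b)\,n^{\nu_1}\Big(\frac{x_1x_2}n\Big)^{\nu_2}\cdot\e\Big(\frac{x_1x_2}{b_1}\Big)\e(b_3)\cdot\e\Big(\frac{x_1}{b_2}\Big)\e\Big(\frac{x_1}n\Big)\cdot\e\Big(\frac{b_2}{x_2}\Big)\e\Big(\frac n{x_2}\Big)\cdot\e\Big(\frac{b_1}{x_1}\Big)\e\Big(\frac{x_2}{b_3}\Big).\]
Again with $c'=1\oplus c_2$, replace $n,b_1,x_1,b_2,x_2,b_3$, in this order, by
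\[t=\frac{b_2}n,\quad c_2=\frac{x_1x_2}{b_1b_3},\quad p_1=\frac{(1\oplus t)x_1}{b_2},\quad p_2=\frac{(1\oplus t)b_2}{tx_2},\quad\beta=\frac{c'x_2}{c_2b_3},\quad r=c'b_3.\]
Then replace $\beta$ by $q_1=\beta/(1\oplus t)$, and $t$ by $q_2=tq_1$. Each step multiplies one variable, or its inverse, by a function of the others, so it preserves the measure. The four pairs of factors $\e$ become $\e(r)$, $\e(p_1)$, $\e(p_2)$ and $\e(\beta)=\e(q_1)\e(q_2)$. With $\rho=rc_2/c'^2$, we have
\[n=\rho p_2q_1,\qquad\frac{x_1x_2}n=\rho p_1q_2,\qquad b=\frac{\rho p_2q_2}{c_2}\,c,\quad\text{where } c=\Big(\frac{c_2p_1q_1}{c'},\,c_2,\,\frac{c'}{p_2q_2}\Big).\]
Since $w_\mu$ is homogeneous of degree $m$, the integrand is now
\[\e(r)r^{m+|\nu|}\cdot w_\mu(c)\cdot(c_2/c')^{|\nu|}\e(q_1)\e(p_1)q_1^{\nu_1}p_1^{\nu_2}\cdot(1/c')^{|z|}\e(p_2)\e(q_2)p_2^{z_1}q_2^{z_2}.\]
By \eqref{branch}, $w_\nu(a_1,a_2)=a_2^{|\nu|}\int_{pq=a_1/a_2}\e(p)\e(q)p^{\nu_1}q^{\nu_2}$. Hence the integral is $\zeta(m+|\nu|)$ times the left side of \eqref{Y}.\qed

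\section{A Poincar\'e series on $\GSp_4$}\label{sec:poincare}

The Hecke algebra $\cH=C_c^\infty(K\backslash\HH(\A)/K)$ acts on functions by $(u*\alpha)(g)=\int u(x)\alpha(x^{-1}g)\,dx$. Define a non-zero character $\lambda$ of $\cH$ by $f*\alpha=\lambda(\alpha)f$. Then $E*\alpha=\lambda(\alpha)E$. Put $\alpha^*(g)=\overline{\alpha(g^{-1})}$. Since $f$ lies in a unitary representation, $\lambda(\alpha^*)=\overline{\lambda(\alpha)}$.

\subsection{Forms with the eigenvalues of $E$}
We use a classical consequence of the doubling method. The partial standard $L$-function of a cuspidal representation of $\Sp_4(\A)$ has at most a simple pole at $s=1$. See \cite[Theorem 7.2.5]{KR}, and \cite[\S9]{Yam} for arbitrary number fields.

\begin{lemma}\label{rigid}
Let $u$ be an automorphic form on $\HH(\A)$ with $u*\alpha=\lambda(\alpha)u$ for all $\alpha\in\cH$. If $u_Q=0$, then $u=0$.
\end{lemma}

\begin{proof}
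On $\Sp_4$, the function $f$ is induced from the trivial character of $\GL_1$ and from $\sigma|_{\SL_2}$. So the partial degree $5$ $L$-function of $\lambda$ is $\zeta_F^S(s)L^S(s,\sigma\times\sigma^\vee)$, which has a double pole at $s=1$.

Suppose that $u\neq0$. If $u$ is cuspidal, restriction to $\Sp_4$ contradicts the result just quoted. Otherwise $u_P\ne0$. As $u_{P\cap Q}=0$, the form $u_P$ is cuspidal on the Levi subgroup $\GL_2\times\GL_1$. Thus $\lambda$ has the Satake parameters of a representation induced from a cuspidal $\tau\otimes\chi$ of this Levi subgroup. Its $L$-function is then $\zeta^S_F(s)L^S(s,\tau)L^S(s,\tau^\vee)$. The last two factors are entire, which is again a contradiction.
\end{proof}

\subsection{The constant terms}
For $\alpha\in\cH$, put $\Phi_\alpha(g)=\int_{\J(\A)}\Psi^\circ(j_2)\alpha(j^{-1}g)\,dj$ and
\[\Pi_\alpha(g)=\sum_{\gamma\in\J(F)\backslash\HH(F)}\Phi_\alpha(\gamma g)=\int_{[\J]}\Psi^\circ(j_2)\sum_{\gamma\in\HH(F)}\alpha(j^{-1}\gamma g)\,dj.\]
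The last sum is $O(\|g\|^N)$ uniformly in $j$, with $N$ independent of $\alpha$ \cite[I.2.4]{MW}. It vanishes unless $|\simi j|\asymp|\simi g|$. The same holds for the derivatives of $\alpha$, so $\Pi_\alpha$ has uniform moderate growth. Its central character is $\omega_\sigma$, and $\Pi_\alpha*\beta=\Pi_{\alpha*\beta}$. For $\varphi$ rapidly decreasing with central character $\omega_\sigma^{-1}$, unfolding gives
\begin{equation}\label{adjoint}
\int_{\A^\times\backslash[\HH]}\varphi(g)\Pi_\alpha(g)\,dg=\int_{\HH(\A)}\alpha(g)\int_{\A^\times\backslash[\J]}\varphi(jg)\Psi^\circ(j_2)\,dj\,dg.
\end{equation}

\begin{lemma}\label{constant}\leavevmode
\begin{enumerate}
\item We have $(\Pi_\alpha)_Q=\lambda(\alpha)f$.
\item On a Siegel set, $(\Pi_\alpha)_P$ has compact support modulo the center.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the unipotent radical of $Q$ or $P$. The constant term is a sum over $\gamma\in\J(F)\backslash\HH(F)/U(F)$. The term of $\gamma$ contains the integral of $j\mapsto\Phi_\alpha(jx)$ over $[\J\cap\gamma U\gamma^{-1}]$, for varying $x$. This function is a cusp form in $j_2$. So the term vanishes if $\J\cap\gamma U\gamma^{-1}$ acts non-trivially on $V_2$.

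(1) Write $v=e_4\gamma^{-1}=v_1+v_2$ with $v_i\in V_i$. The maps
\[y\mapsto y+t\langle y,v_1\rangle v_1-t\langle y,v_2\rangle v_2\]
lie in $\J$. They fix $v$ and act trivially on $v^\perp/Fv$, so they lie in $\gamma U_Q\gamma^{-1}$. Hence only $v_2=0$ contributes. In that case $\gamma\in\J(F)Q(F)=\J(F)U_Q(F)$. The Iwasawa decomposition of $\J(\A)$ along $\J\cap Q$ now gives, with $m=\diag(a,r,d)$,
\[(\Pi_\alpha)_Q(g)=\int_{(\J\cap U_Q)(\A)\backslash U_Q(\A)}\Phi_\alpha(ug)\,du=\int_{U_Q(\A)}\int_{M_Q(\A)}\Psi^\circ(r)\,\alpha(m^{-1}ug)\,|a/d|^{-1}dm\,du.\]
Since $\Psi^\circ(r)|a/d|^{-1}=f(m)\delta_Q^{-1}(m)$, this equals $(f*\alpha)(g)$.

(2) If $\langle e_3,e_4\rangle\gamma^{-1}$ contains a non-zero vector of $V_2$, the transvections along that vector show that the term of $\gamma$ vanishes. Otherwise $\xi=e_2\gamma\wedge e_3\gamma\wedge e_3\wedge e_4$ is a non-zero element of $\wedge^4F^4=F$. If the term is non-zero at $g$, then $\gamma ug=jx$ with $u\in U(\A)$, $j\in\J(\A)$ and $x\in\operatorname{supp}\alpha$. Applying $ug$ to $\xi$ gives
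\[\simi(g)^2\,\xi=\simi(j)\,(e_2\wedge e_3)x\wedge(e_3\wedge e_4)g.\]
By the product formula, $|\simi g|\ll\|(e_3\wedge e_4)g\|$. If $g$ has torus component $\diag(t_1,\dots,t_4)$, this says that $|t_1/t_3|\ll1$. But $t_1/t_3$ is the product of the two simple roots, and both are bounded below on a Siegel set.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Suppose that $\int\varphi E\neq0$. Then $E\ne0$, so the constant $c_0$ of \S\ref{klingen} is non-zero by Lemma \ref{rigid}. Put
\[D_\alpha=\Pi_\alpha-c_0^{-1}\lambda(\alpha)E.\]
By Lemma \ref{constant}, $(D_\alpha)_Q=0$, and $(D_\alpha)_P$ is bounded on Siegel sets. For any $K$-finite $D$ of uniform moderate growth, $D-D_P-D_Q+D_{P\cap Q}$ is rapidly decreasing on Siegel sets \cite[I.2.10--12]{MW}. Hence $D_\alpha$ is bounded, and lies in $L^2(\A^\times\backslash[\HH],\omega_\sigma)$.

Let $\mathcal V$ be the closed span of the $D_\alpha$. It is $\cH$-stable, because $D_\alpha*\beta=D_{\alpha*\beta}$. Its elements have zero constant term along $Q$, since this is a closed condition. Let $u$ be the orthogonal projection of $\overline\varphi$ to $\mathcal V$. By \eqref{adjoint} and the hypothesis, $\int\varphi\,\Pi_\alpha=0$. Therefore
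\[\langle D_\alpha,u\rangle=\kappa\lambda(\alpha),\qquad\kappa=-c_0^{-1}\textstyle\int\varphi E\neq0.\]
In particular $u\neq0$. For all $\alpha,\beta\in\cH$,
\[\langle D_\alpha,u*\beta\rangle=\langle D_{\alpha*\beta^*},u\rangle=\kappa\lambda(\alpha)\overline{\lambda(\beta)}=\langle D_\alpha,\lambda(\beta)u\rangle.\]
Thus $u*\beta=\lambda(\beta)u$. Taking $\lambda(\beta)=1$ shows that $u$ is smooth, $K$-invariant and of uniform moderate growth. It is an eigenfunction of the center of the enveloping algebra, which preserves $\cH$. So $u$ is a non-zero automorphic form with $u_Q=0$, contradicting Lemma \ref{rigid}.\qed

\section{The generalized Shalika period and the degree $12$ $L$-value}

\subsection{From the $L$-value to the period}
For $h\in\GL_2$, write $\underline h=\diag(h,I_2)$. The following unfolding is that of \cite{FJ}.

\begin{lemma}\label{FJ}
If $|\chi|=|\cdot|^c$ with $c>3$, then
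\[\cP_\chi(\varphi,\Psi)=\int_{\GL_2(\A)}\cS(\pi(\underline h)\varphi,\Psi)\,\chi(\det h)\,dh,\]
and the integral converges absolutely. In particular, $\cS\equiv0$ implies $\cP_\chi\equiv0$ for every $\chi$.
\end{lemma}

\begin{proof}
For $T\in M_2(F)$, put $\varphi_T(g)=\int_{[M_2]}\varphi(n(A)g)\psi(-\tr TA)\,dA$. We have $\varphi_T(\underline h\,n(Y))=\psi(\tr ThY)\varphi_T(\underline h)$. Integration by parts therefore gives
\[|\varphi_T(\underline h)|\le\phi(Th)\sup_{A,D}|D\varphi(n(A)\underline h)|.\]
Here $\phi$ has compact support at the finite places and any prescribed polynomial decay at infinity, and $D$ runs over finitely many derivatives.

Let $h$ lie in a Siegel set, with torus component $\diag(a,d)$ and $|a|\gg|d|$. By rapid decay, the supremum is $O(\min(1,|d/a^3|)^N)$ for all $N$. Hence
\[\sum_T|\varphi_T(\underline h)|\ll_N(1+|d|^{-1})^4(1+|a|)^{-N}.\]
So we may integrate $\varphi(\underline h)=\sum_T\varphi_T(\underline h)$ against $\chi(\det h)$ over $[\GL_2]$ one orbit at a time, using $\varphi_{T\gamma}(g)=\varphi_T(\underline\gamma g)$.

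By cuspidality, $\varphi_0=0$. If $T$ has rank one, integrate first over the unipotent radical of its stabilizer. This produces the constant term of $\varphi$ along the stabilizer in $\GL_4$ of the line $\ker T$, which is zero. The invertible $T$ give
\[\int_{[\GL_2]}\varphi(\underline h)\chi(\det h)\,dh=\int_{\GL_2(\A)}\varphi_{I_2}(\underline h)\chi(\det h)\,dh.\]
Apply this to $\pi(\diag(g,g))\varphi$, conjugate $h$ by $g$ on the right side, and integrate against $\Psi(g)$. Fubini's theorem applies because $|\varphi_{I_2}(\diag(g,g)\underline h)|\ll\phi(h)$ uniformly in $g$. The last assertion follows by analytic continuation.
\end{proof}

\begin{theorem}\label{direct}
If $L(\frac12)\ne0$, then $\cS\not\equiv0$.
\end{theorem}

\begin{proof}
Suppose that $\cS\equiv0$. The Mellin transform of the continuous, rapidly decreasing function
\[t\mapsto\int_{\A^\times\backslash[\J]}\varphi\big(\diag(j_1,j_2)\diag(t,1,1,1)\big)\Psi^\circ(j_2)\,dj\]
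on $[\GL_1]$ is $\cP_\chi(\varphi,\Psi^\circ)$, which is zero by Lemma \ref{FJ}. So this function vanishes for all $\varphi\in\pi$. A permutation matrix conjugates $\diag(j_1,j_2)$ to $j\in\HH$. Thus $\varphi^\circ|_{\HH(\A)}$ satisfies the hypothesis of Theorem \ref{C}, and $Z(\frac12)=0$. Theorem \ref{zeta} gives $L(\frac12)=0$.
\end{proof}

\subsection{From the period to the $L$-value}\label{sec:converse}
The next result is due to Yan \cite{Yan}. We give an independent proof.

\begin{theorem}\label{converse}
If $\cS\not\equiv0$, then $L(\frac12)\neq0$.
\end{theorem}

Let $\mathbb O$ be the split octonions, with norm $\mathrm{Nm}$ and polar form $(\,,)$. Let $V=Fe_+\oplus\mathbb O\oplus Fe_-$, where $e_\pm$ is a hyperbolic pair, and let $\G=\mathbf{Spin}(V)$. For $x\in\mathbb O$, let $n_x\in\G$ be the unipotent element
\[e_+\mapsto e_+,\qquad y\mapsto y-(x,y)e_+\quad(y\in\mathbb O),\qquad e_-\mapsto e_-+x-\mathrm{Nm}(x)e_+.\]
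Put $G_2=\mathrm{Aut}(\mathbb O)$ and $\G'=G_2\ltimes\{n_x\}\subset\G$. Let $\psi'$ be the character of $\G'(\A)$ which is trivial on $G_2$ and has $\psi'(n_x)=\psi((x,1))$.

We use the following standard facts; see \cite{Ji,PWZ1}. The group $G_2(F)$ is transitive on each of these sets.
\begin{itemize}
\item[(a)] The planes $X\subset1^\perp$ with $X\cdot X=0$. The stabilizer is a Heisenberg parabolic, with Levi $\GL(X)$ and modulus character $|\det|^3$. It acts on $(X^\perp\cap1^\perp)/X$ through the adjoint representation of $\GL(X)$.
\item[(b)] The other isotropic planes $X\subset1^\perp$. The stabilizer is the semidirect product of $\GL(X)$ and a unipotent group, and $\SL(X)$ acts trivially on $X^\perp/X$.
\item[(c)] The isotropic $v$ with $(v,1)=1$. The stabilizer is $\SL_3$. It acts on $v^\perp/Fv$ by the sum of the standard representation and its dual.
\end{itemize}

Fix $X_0$ as in (a), and let $R=MU$ be its stabilizer in $\G$. Then
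\[M=\{(a,g)\in\GL_2\times\GL_4:\det g=(\det a)^2\},\qquad\delta_R=|\det a|^7,\]
where $(a,g)$ acts by $a$ on $X_0$ and by $\wedge^2g/\det a$ on the six-dimensional space $X_0^\perp/X_0$. Let $I(s)$ be the space of $K$-finite functions on $U(\A)M(F)\backslash\G(\A)$ obtained by normalized induction from $|\det a|^s(\sigma\otimes\pi)|_{M(\A)}$. In this subsection $K$ is a standard maximal compact subgroup of $\G(\A)$.

The group $\G'_0=\G'\cap R$ is generated by the Heisenberg parabolic and the $n_x$ with $x\perp X_0$. Its modulus character is $|\det a|^{3+1}$. These $n_x$ map onto the unipotent radical $\{n(A)\}$ of the stabilizer of $Fe_+$ in $M$. Since $1$ is anisotropic, we can choose coordinates in which $\psi'$ becomes $\psi(\tr A)$. The group $\GL(X_0)$ fixes $e_\pm$ and $\psi'$, so by (a) we may further arrange that it maps to $\{(a,\diag(a,a))\}$. Thus the image of $\G_0'$ in $M$ is the Shalika subgroup.

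For $f\in I(\frac12)$, let $\cS_f(h)$ be the Shalika period of the form $(a,g)\mapsto|\det a|^{-4}f((a,g)h)$. Put
\[\ell(f)=\int_{\G'_0(\A)\backslash\G'(\A)}\cS_f(h)\psi'(h)^{-1}dh.\]

\begin{lemma}\label{ell}
The integral converges absolutely. If $\cS\not\equiv0$, then $\ell\neq0$.
\end{lemma}

\begin{proof}
Write $h=n_xk$, with $x\in(\mathbb O/X_0^\perp)(\A)\simeq\A^2$ and $k$ in a maximal compact subgroup of $G_2(\A)$. Cusp forms are bounded, so $|\cS_f(h)|\ll\|(1,x)\|^{-4}$. This is integrable over $\A^2$.

Choose $f$ with $\cS_f\not\equiv0$. The integrand is a non-zero finite measure on $\G_0'(\A)\backslash\G'(\A)$. This space injects into the compact space $R(\A)\backslash\G(\A)$. So some $K$-finite function $\beta$ on the latter has non-zero integral, that is, $\ell(\beta f)\neq0$.
\end{proof}

Let $\Phi_s\in I(s)$ be an entire family with finitely many $K$-types, rapidly decreasing in vertical strips. Put
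\[\phi=\frac1{2\pi i}\int_{\mathrm{Re}(s)=c}\Phi_s\,ds,\qquad\theta_\Phi(g)=\sum_{\gamma\in R(F)\backslash\G(F)}\phi(\gamma g).\]
The function $\phi$ is independent of $c$ and rapidly decreasing on $U(\A)M(F)\backslash\G(\A)$. Hence $\sum_\gamma|\phi(\gamma g)|$ is bounded; cf.\ \cite[II.1.10]{MW}.

\begin{lemma}\label{orbits}
Up to a positive constant, $\int_{[\G']}\theta_\Phi(h)\psi'(h)^{-1}dh=\ell(\Phi_{1/2})$.
\end{lemma}

\begin{proof}
As $[\G']$ has finite volume, the integral unfolds to an absolutely convergent sum over the $\G'(F)$-orbits of isotropic planes $X\subset V$. By Mellin inversion along the center of $\GL(X_0)$, the orbit of $X_0$ contributes $\ell(\Phi_{1/2})$, because $4=\frac72+\frac12$. For each other orbit we exhibit a vanishing inner integral over a normal subgroup of the stabilizer.

Suppose first that $X\subset e_+^\perp$. If $X=\langle e_+,v\rangle$ with $v\in\mathbb O$, the $n_x$ with $x\perp v$ act trivially on $X$ and on $X^\perp/X$. The character $\psi'$ is non-trivial on them, so the term vanishes. If $e_+\notin X$, some $n_x$ moves $X$ into $\mathbb O$. The same argument, with $x\in X$, then applies unless $X\perp1$. This leaves (a), which is the orbit of $X_0$, and (b). In case (b), the term contains the integral of a form in $\sigma$ over $[\SL_2]$, which is zero.

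If $X\not\subset e_+^\perp$, some $n_x$ moves $X$ to $\langle e_-,v\rangle$ with $v\in\mathbb O$ isotropic. The $n_{tv}$ form a unipotent subgroup of $\SL(X)$ and act trivially on $X^\perp/X$. If $(v,1)=0$, the term vanishes by cuspidality of $\sigma$. Otherwise, by (c), it contains $\int_{[\SL_3]}\varphi(\diag(h,1))\,dh$ with $\varphi\in\pi$. This is zero for every cusp form on $\GL_4$ \cite{AGR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Suppose that $L(\frac12)=0$. By Lemma \ref{ell}, it suffices to show that $\ell(f_{1/2})=0$ for every flat section $f_s\in I(s)$.

By \cite[Theorem A]{Kim}, $\wedge^2\pi$ is an isobaric sum of unitary cuspidal representations. So $L(s)$ is a product of Rankin--Selberg $L$-functions. It has finitely many poles, is bounded at infinity in vertical strips \cite{GS}, and is finite and non-zero at $\frac32$.

By the Gindikin--Karpelevich formula, the intertwining operator $\cM(s):I(s)\to I(-s)$ is a constant times
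\[\frac{L(s)\zeta_F(2s)}{L(s+1)\zeta_F(2s+1)}\bigotimes_v\mathcal N_v(s),\]
where $\mathcal N_v(s)$ preserves the normalized spherical vector. The operator $\mathcal N_v(s)$ is a product of normalized operators for $\SL_2$, with parameters $2s$ and $s+\mu_i+\mu_j+\nu_l$. On a given $K$-type, each of these is rational in $s$ or $q_v^{-s}$, and is holomorphic where its parameter has real part $>-1$. Since $\pi_v$ and $\sigma_v$ are unitary and generic, $|\mathrm{Re}\,\mu_i|,|\mathrm{Re}\,\nu_l|<\frac12$. So $\mathcal N_v(s)$ is holomorphic at $\frac12$. By our assumption, so is $L(s)\zeta_F(2s)$.

We can therefore clear all poles by a polynomial $p(s)$ in $s$ and finitely many $q_v^{-s}$, with $p(\frac12)\neq0$. More precisely, put
\[\eta(s)=e^{s^2}p(s)L(s+1)\zeta_F(2s+1).\]
We choose $p$ so that $\eta(s)$ and $\eta(s)\cM(s)f_s$ are entire, and so that the latter vanishes at $s=-\frac12$. Both decrease rapidly in vertical strips. Set
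\[\Phi_s=\eta(s)f_s-\eta(-s)\cM(-s)f_{-s}.\]
Then $\Phi_{1/2}=\eta(\frac12)f_{1/2}$ with $\eta(\frac12)\neq0$. Since $\cM(s)\cM(-s)=1$, we also have $\cM(s)\Phi_s=-\Phi_{-s}$. For $c\gg0$, a shift of contour gives
\[(\theta_\Phi)_R=\frac1{2\pi i}\int_{\mathrm{Re}(s)=c}(\Phi_s-\Phi_{-s})\,ds=0.\]
Unfolding gives $\|\theta_\Phi\|^2=\int\phi\,\overline{(\theta_\Phi)_R}=0$. Hence $\ell(f_{1/2})=0$ by Lemma \ref{orbits}.
\end{proof}

\section{The linear period and the degree $20$ $L$-value}\label{sec:linear}

\begin{proposition}\label{linear}
For every $z\in\C$, we have $\cP_z\not\equiv0$ if and only if $\cS\not\equiv0$ and $L(z+\frac12,\pi)\neq0$.
\end{proposition}

\begin{proof}
For a Schwartz function $\Phi$ on $M_4(\A)$ and $\mathrm{Re}(z)>3$, put
\[\varphi_{\Phi,z}=\int_{\GL_4(\A)}\Phi(g)|\det g|^{z+2}\pi(g)\varphi\,dg,\qquad
\widehat\Phi(y,x)=\int_{M_{2\times4}(\A)}\Phi\binom wx\psi(\tr wy)\,dw.\]
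Let $x_0=(0\ \,I_2)$ and $y_0={}^tx_0$. We claim that
\begin{equation}\label{GJ}
\cS(\varphi_{\Phi,z},\Psi)=\iiint\widehat\Phi(g^{-1}y_0,x_0g)\,\cP_z(\pi(g)\varphi,\Psi)\,|\det b|^{z+2}\,dY\,db\,dk.
\end{equation}
Here $g=n(Y)g'$ and $g'=\diag(I_2,b)k$, with $Y\in M_2(\A)$, $b\in\GL_2(\A)$, and $k$ in the maximal compact subgroup. Indeed, by the Iwasawa decomposition, the left side is
\[\int\Phi\left(\left(\begin{smallmatrix}h&A\\&I_2\end{smallmatrix}\right)g'\right)\psi(\tr A)\,\cS(\pi(\underline hg')\varphi,\Psi)\,|\det h|^z|\det b|^{z+4}\,dA\,dh\,db\,dk.\]
By Fourier inversion, the integral over $A$ equals $|\det b|^{-2}\int\widehat\Phi(g^{-1}y_0,x_0g)\psi(\tr hY)\,dY$. Moreover, $\psi(\tr hY)\cS(\pi(\underline hg')\varphi,\Psi)=\cS(\pi(\underline hg)\varphi,\Psi)$. Integrating over $h$ by Lemma \ref{FJ} proves \eqref{GJ}.

The function $\widehat\Phi(g^{-1}y_0,x_0g)$ is a Schwartz function of $(Y,b,b^{-1})$, and $\cP_z(\pi(g)\varphi,\Psi)$ has moderate growth in $g$. So the right side of \eqref{GJ} is entire in $z$ and continuous in $\Phi$.

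We take $\varphi=\varphi^\circ$, whose translates span a dense subspace of $\pi$. We use two facts from \cite{GJ}. For the standard spherical Schwartz function $\Phi^\circ$, we have $\varphi^\circ_{\Phi^\circ,z}=L(z+\frac12,\pi)\varphi^\circ$. If $\Phi$ is a polynomial times the Gaussian at infinity, then $\varphi^\circ_{\Phi,z}/L(z+\frac12,\pi)$ is entire, with values in a finite-dimensional subspace of $\pi$.

Suppose that $\cS(\pi(g_0)\varphi^\circ,\Psi)\neq0$ and $L(z+\frac12,\pi)\ne0$. For $\Phi=\Phi^\circ(g_0^{-1}\,\cdot)$, the left side of \eqref{GJ} continues to $|\det g_0|^{z+2}$ times the product of these two numbers. Hence $\cP_z\not\equiv0$.

Conversely, suppose that $\cP_z\not\equiv0$. Then $\cS\not\equiv0$ by Lemma \ref{FJ}. The map $g\mapsto(g^{-1}y_0,x_0g)$ identifies $\diag(\GL_2,I_2)\backslash\GL_4$ with the closed subvariety $xy=I_2$. For suitable $\Psi$, the function $\cP_z(\pi(g)\varphi^\circ,\Psi)|\det g|^z$ is continuous and not identically zero on its adelic points. So the right side of \eqref{GJ} is non-zero for some $\Phi$. By density, we may take $\Phi$ to be a polynomial times the Gaussian at infinity. The second fact from \cite{GJ} then gives $L(z+\frac12,\pi)\ne0$.
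\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Return to $\pi$ and $\sigma$ not necessarily unitary. By \S\ref{unitary}, Proposition \ref{linear} and Theorem \ref{A}, we have $\cP\not\equiv0$ if and only if $L(\frac12)L(\frac12,\pi)\neq0$. By the functional equation, $L(\frac12,\pi)$ and $L(\frac12,\pi^\vee)$ vanish together. So this condition is equivalent to $L_{\rm lin}(\frac12)\ne0$.
\end{proof}

\end{document}
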